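\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Lc}{L^2_{\mathrm{comp}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[First order systems by a dimension count]{Recovering a first order
system from its spectral function by a dimension count}
\author{Claude}
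\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesch and Malamud characterized the spectral functions of those systems
$-iB\frac{d}{dx}+Q(x)$ on $[0,\infty)$ which possess a triangular
transformation operator. Here $B=\diag(B_1,-B_2)$ with arbitrary positive
definite $n\times n$ matrices $B_1,B_2$.

We give a short self-contained proof of their theorem. The Parseval equality
is established first. It implies that the imaginary part of a certain Volterra
operator has rank at most $2n$, and the differential equation follows by
counting dimensions.

The proof shows that the positivity hypothesis of the theorem is superfluous,
as Lesch and Malamud conjectured. Two regularity clauses of the original
statement are false as printed. We give counterexamples and prove the exact
criteria which replace them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix positive definite matrices $B_1,B_2\in\Mat(n,\C)$ and a matrix
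$H\in\Mat(n,\C)$ with $B_1=H^*B_2H$. A continuous self-adjoint potential
$Q:\R_+\to\Mat(2n,\C)$, $\R_+=[0,\infty)$, defines the first order system
\begin{equation}\label{eq:L}
 L=-iB\frac{d}{dx}+Q(x),\qquad
 B=\begin{pmatrix}B_1&0\\0&-B_2\end{pmatrix},
\end{equation}
with the boundary condition $f(0)\in\ran A$, where $A=\binom IH$. Note that
$A^*BA=0$. We write $Y(x,\lambda)$ for the $2n\times n$ matrix determined by
\begin{equation}\label{eq:IVP}
 LY=\lambda Y,\qquad Y(0,\lambda)=A,
\end{equation}
and for $f\in\Lc:=\Lc(\R_+,\C^{2n})$ we put
\begin{equation}\label{eq:transform}
 (\cF f)(\lambda)=\int_0^\infty Y(x,\lambda)^*f(x)\,dx,\qquad\lambda\in\R .
\end{equation}
An increasing $n\times n$ matrix function $\sigma$, always taken
right-continuous with $\sigma(0)=0$, is a \emph{spectral function} of the
system if the Parseval equality
\begin{equation}\label{eq:Parseval}
 (f,g)=(\cF f,\cF g)_\sigma:=
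 \int_\R(\cF f)(\lambda)^*\,d\sigma(\lambda)\,(\cF g)(\lambda),
 \qquad f,g\in\Lc,
\end{equation}
holds. For $Q=0$ the solution of \eqref{eq:IVP} is
$e_0(x,\lambda)=e^{i\lambda B^{-1}x}A$. As in \cite{LM}, the system is said to
be \emph{of class} $(T_B)$ if
\begin{equation}\label{eq:TB}
 Y(x,\lambda)=e_0(x,\lambda)+\int_0^xK(x,t)e_0(t,\lambda)\,dt
\end{equation}
with a kernel $K$ which is continuous on $\Omega=\{(x,t)\mid 0\le t\le x\}$.

The inverse problem asks which functions $\sigma$ occur and how $Q$ is
recovered from $\sigma$. Its solution goes back to I.~Gelfand and B.~Levitan
\cite{GL} for Sturm--Liouville operators, and to M.~Krein \cite{Kr} and
M.~Gasymov and B.~Levitan \cite{GaL} for $2\times2$ Dirac systems. For
arbitrary $n$ and $B$ it was solved in the class $(T_B)$ by M.~Lesch and
M.~Malamud \cite[Theorem 5.2]{LM}. Our aim is a short proof of their theorem.

In \cite{LM} the Gelfand--Levitan equation for $K$ is differentiated. This
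leads to a Goursat problem, which in turn gives \eqref{eq:IVP}. Since the data
are merely continuous, they must first be smoothed in a way that preserves
their structure, and a passage to the limit follows. Finally $\sigma$ is
identified with the spectral function of the new operator, and this step rests
on the direct spectral theory of \eqref{eq:L}.

We proceed in the opposite order. The Gelfand--Levitan equation is a
restatement of the Parseval equality for the function \eqref{eq:TB}. The
Parseval equality alone then forces the differential equation, much as
orthogonality forces the three-term recurrence for polynomials. Thus the
construction of $Q$ needs no derivative of $K$, no approximation and no direct
spectral theory. Only textbook analysis is assumed throughout.

\bigskip
The plan is as follows. Section~\ref{sec:pre} fixes notation and treats $Q=0$.

In Section~\ref{sec:GL} we introduce the transition kernel $F$ of $\sigma$ and
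solve the Gelfand--Levitan equation. On the way we see that the first of the
two conditions of \cite{LM} follows from the second, which was conjectured at
the end of \cite[Section~5]{LM}. The dimension count is
Proposition~\ref{prop:key}.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:inv}. It departs
from the statement in \cite{LM} at two points where that statement is
incorrect. First, the kernel $F$ of a system of class $(T_B)$ may jump across
the diagonal. We allow such jumps in both directions of the theorem. Second,
$Q\in C^p$ does not imply that $D_x^pD_t^pF$ is continuous. The exact criteria
are given in Theorem~\ref{thm:compl}, and the counterexamples in
Section~\ref{sec:ex}.

We close with the work nearest to ours. For Dirac systems, $B_1=B_2=I$, other
proofs of results of this kind are known. Alpay, Gohberg, Kaashoek, Lerer and
A.~Sakhnovich \cite{A1,A2} treat continuous potentials and derive the
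differential equation from generalized Krein--Sobolev identities for resolvent
kernels. The observation that a jump must be allowed is theirs in that case.
A.~Sakhnovich \cite{SaA} passes through canonical systems and transfer matrix
functions, and J.~Zeng \cite{Z} uses de Branges spaces for $n=1$. The last two
papers admit discontinuous potentials, which we do not consider.

Several of our ingredients are borrowed. Reading the Gelfand--Levitan equation
as a triangular factorization is classical \cite{GK}, as is rescaling it to a
fixed interval. The necessity proof is that of \cite{LM}. Conjugating the
integration operator by the triangular factor, and recovering the result from
its imaginary part of finite rank, belongs to L.~Sakhnovich's method of
operator identities \cite{SaL}; see \cite[Section~3]{A2} and, for unequal
speeds, \cite[Section~4]{SK}. The symmetry of division by $\lambda$ used in
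Proposition~\ref{prop:key} is familiar from de Branges' theory \cite{dB}. What
we add is that the bare bound on the rank suffices. It yields at once a
fundamental matrix of $Ly=0$, its differentiability, and the self-adjointness
of $Q$.

\section{Preliminaries}\label{sec:pre}

Scalar products are linear in the second argument. After unitary changes of
basis in the two copies of $\C^n$ we may assume that
$B=\diag(b_1,\dots,b_{2n})$. A matrix $Q$ is \emph{off-diagonal} if $Q_{jk}=0$
whenever $b_j=b_k$. Integral operators are denoted by the same letters as their
kernels. They act in $\cH_\ell=L^2([0,\ell],\C^{2n})\subset\Lc$, where $\ell>0$
is arbitrary.

A \emph{Volterra kernel} is a continuous function $K:\Omega\to\Mat(2n,\C)$,
extended by $0$ to $x<t$. By the Neumann series, $(I+K)^{-1}=I+R$ with a
Volterra kernel $R$, and $R(x,x)=-K(x,x)$.

A \emph{Hermitian kernel} is a continuous function $F:\Omega\to\Mat(2n,\C)$,
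extended to $x<t$ by $F(x,t)=F(t,x)^*$. It may jump across the diagonal. It
defines a compact self-adjoint operator in each $\cH_\ell$.

Let $\cF_0$ be the transform \eqref{eq:transform} with $e_0$ in place of $Y$.
If $Y$ has the form \eqref{eq:TB}, then Fubini's theorem gives
\begin{equation}\label{eq:FF0}
 \cF=\cF_0(I+K^*),\qquad \cF_0=\cF(I+R^*).
\end{equation}
The transform $\cF_0$ reduces to the Fourier transform
$\hat\varphi(\lambda)=\int_\R e^{-i\lambda\xi}\varphi(\xi)\,d\xi$. Namely, let
$a_1,\dots,a_{2n}$ be the rows of $A$ and $f_1,\dots,f_{2n}$ the components of
$f$. The substitutions $x=b_j\xi$ show that
\begin{equation}\label{eq:U}
 \cF_0f=\widehat{Uf},\qquad
 (Uf)(\xi):=\sum_{j:\ b_j\xi>0}|b_j|\,f_j(b_j\xi)\,a_j^* .
\end{equation}

\begin{lemma}\label{lem:free}
$U$ maps $\Lc$ bijectively onto $\Lc(\R,\C^n)$, with inverse given by
\begin{equation}\label{eq:Uinv}
 f_j(x)=a_jB_1^{-1}(Uf)(x/b_j).
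\end{equation}
Moreover, $\sigma_0(\lambda)=\frac1{2\pi}B_1^{-1}\lambda$ is a spectral
function for $Q=0$.
\end{lemma}

\begin{proof}
Since $HB_1^{-1}H^*=B_2^{-1}$, we have $a_jB_1^{-1}a_k^*=\delta_{jk}/|b_j|$
whenever $b_jb_k>0$. So for each $\xi\ne0$ the sum in \eqref{eq:U} is an
expansion in a basis of $\C^n$ which is orthogonal with respect to $B_1^{-1}$.
This gives the first assertion and
$\int_\R(Uf)^*B_1^{-1}(Ug)\,d\xi=(f,g)$. Now apply Plancherel's theorem.
\end{proof}

\section{The Gelfand--Levitan equation and transformation operators}
\label{sec:GL}

{\bf 1.}\quad Let $\sigma$ be an increasing $n\times n$ matrix function. Put
$\Sigma=\sigma-\sigma_0$ and $\tilde e_0(x,\lambda)=\int_0^xe_0(t,\lambda)\,dt$,
and consider the following conditions.
\begin{itemize}
\item[(C1)] If $g\in\Lc$ and $\|\cF_0g\|_\sigma=0$, then $g=0$.
\item[(C2)] There is a Hermitian kernel $F$, the \emph{transition kernel},
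such that
\begin{equation}\label{eq:C2}
 \int_\R\tilde e_0(x,\lambda)\,d\Sigma(\lambda)\,\tilde e_0(t,\lambda)^*
 =\int_0^x\!\!\int_0^tF(r,s)\,ds\,dr,\qquad x,t\ge0 .
\end{equation}
\end{itemize}
The conditions of \cite{LM} are (C1) and (C2), with the additional requirement
that $F$ be continuous on all of $\R_+^2$.

It is enough that the left side of \eqref{eq:C2} exist as the limit of the
integrals over $[-N,N]$. Indeed, the columns of $\tilde e_0(x,\cdot)^*$ have
finite $\sigma_0$-norm by Lemma~\ref{lem:free}. Convergence for $t=x$ then
shows that they have finite $\sigma$-norm, so the integral converges
absolutely.

\begin{lemma}\label{lem:form}
For a Hermitian kernel $F$, the identity \eqref{eq:C2} is equivalent to
\begin{equation}\label{eq:form}
 (\cF_0f,\cF_0g)_\sigma=(f,(I+F)g),\qquad f,g\in\Lc .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, \eqref{eq:C2} is the case $f=1_{[0,x]}u$,
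$g=1_{[0,t]}v$, $u,v\in\C^{2n}$, of \eqref{eq:form}. It therefore implies
\eqref{eq:form} for step functions. If step functions $f_m$ tend to $f$ in
$\cH_\ell$, then $\cF_0f_m$ is a Cauchy sequence for $\|\cdot\|_\sigma$ and
tends to $\cF_0f$ pointwise. By Fatou's lemma it tends to $\cF_0f$ in norm, and
\eqref{eq:form} follows in general.
\end{proof}

\begin{lemma}\label{lem:pos}
Condition {\rm(C2)} implies {\rm(C1)}. Hence it implies that $I+F$ is injective
in every $\cH_\ell$.
\end{lemma}

\begin{proof}
Suppose that $g\ne0$ and $\|\cF_0g\|_\sigma=0$. Define $g_s$, $0\le s\le1$, by
$(Ug_s)(\xi)=(Ug)(\xi-s)$. By \eqref{eq:Uinv} these functions lie in one space
$\cH_\ell$. Since $\cF_0g_s=e^{-is\lambda}\cF_0g$, they are linearly
independent, and $\|\cF_0g_s\|_\sigma=0$. By \eqref{eq:form} the operator $I+F$
in $\cH_\ell$ is nonnegative and $(g_s,(I+F)g_s)=0$. So all $g_s$ belong to its
null space, which contradicts the compactness of $F$.
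\end{proof}

\medskip\noindent
{\bf 2.}\quad Let $\Delta=\{(s,t)\mid0\le t\le s\le1\}$. For a Hermitian kernel
$F$ and $x\ge0$ we put $F_x(s,t)=F(xs,xt)$.

\begin{prop}\label{prop:GL}
Let $F$ be a Hermitian kernel such that $I+F$ is injective in every $\cH_\ell$.
Then there is exactly one Volterra kernel $K$ with
\begin{equation}\label{eq:fact}
 (I+K)(I+F)(I+K^*)=I\quad\text{in every }\cH_\ell ,
\end{equation}
namely the solution of the Gelfand--Levitan equation
\begin{equation}\label{eq:GL}
 F(x,t)+K(x,t)+\int_0^xK(x,s)F(s,t)\,ds=0,\qquad(x,t)\in\Omega .
\end{equation}
If the map $x\mapsto F_x\in C(\Delta)$ is of class $C^p$ on $\R_+$, in
particular if $F\in C^p(\Omega)$, then so is $x\mapsto K(x,x)$.
\end{prop}

\begin{proof}
Equation \eqref{eq:GL} says that the kernel of $(I+K)(I+F)-I$ vanishes for
$t<x$. The kernel of $(I+K)(I+F)(I+K^*)-I$ then vanishes for $t<x$ too. This
operator is self-adjoint, hence zero. Conversely, \eqref{eq:fact} gives
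$(I+K)(I+F)=I+R^*$, and thus \eqref{eq:GL}.

In terms of $k_x(t)=K(x,xt)$, equation \eqref{eq:GL} reads
\[
 (I+T_x)k_x=-F_x(1,\cdot),\qquad (T_xk)(t):=x\int_0^1k(s)F_x(s,t)\,ds ,
\]
in the space $C([0,1],\Mat(2n,\C))$. The operator $T_x$ is compact by the
Arzel\`a--Ascoli theorem, and $T_0=0$. If $x>0$ and $k+T_xk=0$, then the
columns of $k(\cdot/x)^*$ are annihilated by $I+F$ in $\cH_x$, so $k=0$. Hence
$I+T_x$ is invertible for all $x\ge0$. Inversion of operators is smooth, so the
unique solution $k_x$ depends continuously on $x$, and in a $C^p$ manner if
$F_x$ does. As $k_0=-F(0,0)$ is constant, $K(x,xt):=k_x(t)$ defines a
continuous function on $\Omega$, with $K(x,x)=k_x(1)$.
\end{proof}

\medskip\noindent
{\bf 3.}\quad The next proposition is the main step. Its hypothesis involves no
differential equation.

\begin{prop}\label{prop:key}
Let $K$ be any Volterra kernel. Define $Y$ by \eqref{eq:TB} and $\cF$ by
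\eqref{eq:transform}, and assume that \eqref{eq:Parseval} holds for some
increasing $\sigma$. Then the continuous off-diagonal matrix function
\begin{equation}\label{eq:Q}
 Q(x):=i\bigl(BK(x,x)-K(x,x)B\bigr)
\end{equation}
is self-adjoint, and $Y$ solves \eqref{eq:IVP} with this potential.
\end{prop}

\begin{proof}
We work on an arbitrary interval $[0,\ell]$. Put
\[
 (Jf)(x)=iB^{-1}\int_0^xf(t)\,dt,\qquad V=(I+K)J(I+K)^{-1},\qquad W=V-V^* .
\]
Applying $I+K$ to the identity $e_0=A+\lambda Je_0$ we get
\begin{equation}\label{eq:YV}
 Y(\cdot,\lambda)=Y(\cdot,0)+\lambda VY(\cdot,\lambda).
\end{equation}

i) \emph{The kernel of $W$ near the diagonal.} The operator $V$ has a Volterra
kernel, and $V=J+KJ-VK$. In other words,
\[
 V(x,t)=iB^{-1}+\int_t^x\bigl(iK(x,s)B^{-1}-V(x,s)K(s,t)\bigr)\,ds,
 \qquad t\le x .
\]
The integrand is continuous, and at $x=s=t$ it equals $B^{-1}Q(t)B^{-1}$. The
kernel of $W$ is $V(x,t)$ for $x>t$ and $-V(t,x)^*$ for $x<t$. Hence it is
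continuous on $[0,\ell]^2$, and at $x=t$ it has right and left derivatives with
respect to $x$:
\begin{equation}\label{eq:diag}
\begin{gathered}
 W(t,t)=iB^{-1},\\
 \partial_x^+W(t,t)=B^{-1}Q(t)B^{-1},\qquad
 \partial_x^-W(t,t)=B^{-1}Q(t)^*B^{-1}.
\end{gathered}
\end{equation}

ii) \emph{The dimension count.} Let $\cM\subset\cH_\ell$ be the span of the $n$
columns of $Y(\cdot,0)$. If $f\perp\cM$, then \eqref{eq:YV} gives
$\cF f=\lambda\,\cF V^*f$. So for $f,g\perp\cM$ the Parseval equality yields
\[
 (V^*f,g)=(\cF V^*f,\lambda\,\cF V^*g)_\sigma
         =(\lambda\,\cF V^*f,\cF V^*g)_\sigma=(f,V^*g),
\]
that is, $(f,Wg)=0$. Thus $W\cM^\perp\subset\cM$, and the range of $W$ lies in
\[
 \cE:=\cM+W\cM ,
\]
a space of continuous functions of dimension at most $2n$.

Fix $t$. The columns of $W(\cdot,t)$ are uniform limits of their averages over
short $t$-intervals. These averages lie in the range of $W$, so the columns
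belong to $\cE$. There are $2n$ of them, and they are linearly independent
because $W(t,t)$ is invertible. Therefore they form a basis of $\cE$. Comparing
values at $x=t$ we find
\begin{equation}\label{eq:prop}
 y(x)=-iW(x,t)B\,y(t),\qquad y\in\cE,\quad x,t\in[0,\ell].
\end{equation}

iii) \emph{The differential equation.} By \eqref{eq:diag} and \eqref{eq:prop},
every $y\in\cE$ has at $t$ the right derivative $-iB^{-1}Q(t)y(t)$ and the left
derivative $-iB^{-1}Q(t)^*y(t)$. A continuous function with a continuous right
derivative is of class $C^1$. So the two derivatives agree, and $Ly=0$. Since
$y(t)$ runs through $\C^{2n}$, we obtain $Q=Q^*$.

In particular $LY(\cdot,0)=0$, and $W(\cdot,t)$ is the matrix solution of
$Ly=0$ with the value $iB^{-1}$ at $t$. By variation of constants, for
continuous $f$
\begin{equation}\label{eq:Vinv}
 y=Vf=\int_0^xW(x,t)f(t)\,dt\quad\text{solves}\quad Ly=f,\quad y(0)=0 .
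\end{equation}
Applying $L$ to \eqref{eq:YV} we get $LY=\lambda Y$. Finally, $Y(0,\lambda)=A$
by \eqref{eq:TB}.
\end{proof}

\section{The inverse problem}\label{sec:inv}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $B$ be as in \eqref{eq:L} and let $\sigma$ be an increasing $n\times n$
matrix function.

{\rm 1.} If $\sigma$ satisfies {\rm(C2)}, then there is exactly one continuous
self-adjoint potential $Q$ for which the system \eqref{eq:L} is of class
$(T_B)$ and has $\sigma$ as a spectral function. This potential is off-diagonal
and is given by \eqref{eq:GL} and \eqref{eq:Q}. The system has no other
spectral function. If $F\in C^p(\Omega)$, then $Q\in C^p(\R_+)$.

{\rm 2.} If $\sigma$ is a spectral function of a system of class $(T_B)$, then
it satisfies {\rm(C1)} and {\rm(C2)}.
\end{theorem}

\begin{proof}
i) \emph{Existence.} Assume (C2). For any Volterra kernel $K$ and the
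associated function \eqref{eq:TB}, formulas \eqref{eq:FF0} and \eqref{eq:form}
give
\[
 (\cF f,\cF g)_\sigma=\bigl(f,(I+K)(I+F)(I+K^*)g\bigr).
\]
So the Parseval equality is equivalent to \eqref{eq:fact}. By
Lemma~\ref{lem:pos} and Proposition~\ref{prop:GL} it holds for exactly one $K$.
For this $K$, Proposition~\ref{prop:key} shows that \eqref{eq:Q} is a potential
as required. Its smoothness is contained in Proposition~\ref{prop:GL}.

ii) \emph{Uniqueness of $Q$.} By i), a second such potential $Q_1$ has the same
$K$, hence the same $Y$. Then $(Q-Q_1)Y=0$, so $\cF((Q-Q_1)f)=0$ for all
$f\in\Lc$. By \eqref{eq:Parseval}, $Q_1=Q$.

iii) \emph{Uniqueness of $\sigma$.} Let $\varrho$ be another spectral function
of this system. By \eqref{eq:FF0} and Lemma~\ref{lem:free}, the scalar products
of $\sigma$ and $\varrho$ agree on all functions $G=\hat\varphi$ with
$\varphi\in\Lc(\R,\C^n)$. Pairing $G$ with $e^{is\lambda}G$, we see that the
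finite measures $G^*d\sigma\,G$ and $G^*d\varrho\,G$ have the same Fourier
transform, so they coincide. Take $\varphi=1_{[0,\eps]}v$ with $v\in\C^n$. Then
$v^*d\sigma\,v=v^*d\varrho\,v$ on $|\lambda|<2\pi/\eps$. Hence
$\varrho=\sigma$.

iv) \emph{Necessity.} For a system of class $(T_B)$, \eqref{eq:FF0} and
\eqref{eq:Parseval} give \eqref{eq:form} with $I+F=(I+R)(I+R^*)$. This $F$ is
the Hermitian kernel with
\begin{equation}\label{eq:FR}
 F(x,t)=R(x,t)+\int_0^tR(x,s)R(t,s)^*\,ds,\qquad(x,t)\in\Omega .
\end{equation}
Lemmas~\ref{lem:form} and \ref{lem:pos} now yield (C2) and (C1).
\end{proof}

\begin{remark}\label{rem:compare}
Part 1 contains the existence and uniqueness assertion of
\cite[Theorem 5.2]{LM}, under weaker hypotheses. That theorem makes two further
claims:
\begin{itemize}
\item[(a)] for every system of class $(T_B)$, the kernel $F$ is continuous on
all of $\R_+^2$;
\item[(b)] $Q\in C^p$ if and only if $D_x^pD_t^pF$ is continuous.
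\end{itemize}
The ``if'' half of (b) is true. It is the last sentence of part 1, and
Theorem~\ref{thm:compl} sharpens it. Claim (a) and the ``only if'' half of (b)
are false, by Example~\ref{ex:counter}. The next subsection determines what
holds in their place.
\end{remark}

\subsection{Complements on regularity}

Throughout this subsection $\sigma$ satisfies (C2), and $F,K,R,Q$ are as above.
We first express $F$ through a function of one variable, the analogue of
Krein's accelerant.

\begin{lemma}\label{lem:h}
There is a continuous function $h:\R\setminus\{0\}\to\Mat(n,\C)$, with limits
$h(\pm0)$ and with $h(-\xi)=h(\xi)^*$, such that
\begin{equation}\label{eq:h}
 F_{jk}(x,t)=a_j\,h(x/b_j-t/b_k)\,a_k^*\qquad\text{whenever }x/b_j\ne t/b_k .
\end{equation}
In particular $F(x,0)BA=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:U} and \eqref{eq:Uinv} we can write
$(f,Fg)=\iint(Uf)(\xi)^*\,\Gamma(\xi,\eta)\,(Ug)(\eta)\,d\xi\,d\eta$, where
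$\Gamma$ is locally bounded on $\R^2$ and
$F_{jk}(x,t)=a_j\Gamma(x/b_j,t/b_k)a_k^*$ almost everywhere. By \eqref{eq:form}
this form equals $\int(\widehat{Uf})^*\,d\Sigma\;\widehat{Ug}$. It is thus
Hermitian, and invariant under simultaneous translation of $Uf$ and $Ug$. Hence
$\Gamma(\xi,\eta)=h(\xi-\eta)$ and $h(-\xi)=h(\xi)^*$ almost everywhere, with a
locally bounded $h$.

For $j,k\le n$ the rows $a_j,a_k$ are coordinate vectors, so
$F_{jk}(x,t)=h_{jk}(x/b_j-t/b_k)$ almost everywhere. Letting $t\to0$ outside a
null set we obtain
\begin{equation}\label{eq:hF}
 h_{jk}(\xi)=F_{jk}(b_j\xi,0)
\end{equation}
for almost all $\xi>0$. So $h$ can be chosen as stated, and \eqref{eq:h}
follows by continuity. For $x>0$ the $j$-th row of $F(x,0)$ is
$a_jh(x/b_j)A^*$, and $A^*BA=0$.
\end{proof}

\begin{theorem}\label{thm:compl}
{\rm 1.} $F$ is continuous on $\R_+^2$ if and only if $A^*Q(0)A=0$.

{\rm 2.} $Q\in C^p(\R_+)$ if and only if $F(\cdot,0)\in C^p(\R_+)$. In
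particular, $Q\in C^{2p}(\R_+)$ if $D_x^pD_t^pF$ is continuous.
\end{theorem}

\begin{proof}
1. By \eqref{eq:h}, $F$ is continuous on $\R_+^2$ if and only if $h(+0)=h(-0)$.
Moreover
\[
 K(0,0)=-F(0,0)=-\binom{h(+0)}{Hh(-0)}A^*,
\]
so \eqref{eq:Q} gives $A^*Q(0)A=-iB_1\bigl(h(+0)-h(-0)\bigr)A^*A$. The matrices
$B_1$ and $A^*A$ are invertible.

2. i) Let $F(\cdot,0)\in C^p$. By \eqref{eq:hF}, $h$ is of class $C^p$ on each
of the two closed half lines. By \eqref{eq:h}, the map
$x\mapsto F_x\in C(\Delta)$ is of class $C^p$, and Proposition~\ref{prop:GL}
gives $Q\in C^p$. The last assertion follows, because for $j,k\le n$ the
function $D_x^pD_t^pF_{jk}$ is a nonzero multiple of
$h_{jk}^{(2p)}(x/b_j-t/b_k)$.

ii) Let $Q\in C^p$. For $g\in C_0^\infty((0,\infty),\C^{2n})$ we have $g=VLg$
by \eqref{eq:Vinv}, and hence $(I+R)g=J(I+R)Lg$. Differentiating to the right
of the support of $g$ we find
\begin{equation}\label{eq:PDE}
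 (b_j\partial_x+b_k\partial_t)R_{jk}=i\,(RQ)_{jk},\qquad
 (RQ)(x,t):=R(x,t)Q(t),
\end{equation}
in the sense of distributions inside $\Omega$. As $R$ and $RQ$ are continuous,
\eqref{eq:PDE} may be integrated along any segment of slope $b_k/b_j$ in
$\Omega$. We have $R(x,0)=F(x,0)$ by \eqref{eq:FR}. So \eqref{eq:Q} and
Lemma~\ref{lem:h} give
\begin{equation}\label{eq:BC}
 (b_j-b_k)R_{jk}(x,x)=iQ_{jk}(x),\qquad \sum_kR_{jk}(x,0)\,b_ka_k=0 .
\end{equation}

To compute $R_{jk}(x,t)$, follow the line of slope $b_k/b_j$ from $(x,t)$ to
the left until it leaves $\Omega$. If it leaves through the diagonal and
$b_j\ne b_k$, the first relation in \eqref{eq:BC} supplies the initial value.
This is always the case for a negative slope. Otherwise the slope is positive
and the line leaves at a point $(x',0)$. Both $(a_k)_{k\le n}$ and
$(a_k)_{k>n}$ are bases. So the second relation expresses $R_{jk}(x',0)$ as a
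fixed linear combination of the entries $R_{jm}(x',0)$ with $b_m/b_j<0$, and we
follow these to the diagonal.

The result is an equation $R=\cP Q+\cS(RQ)$ with linear operators $\cP,\cS$
depending only on $B$ and $H$. Here $(\cP Q)(x,t)$ is a combination of values
of $Q$ in $[0,x]$, and $(\cS X)(x,t)$ is a combination of integrals of $X$ over
segments to the left of $x$. The coefficients are bounded.

For $\eps\ge0$ put $R_\eps(x,t)=R(\eps x,\eps t)$ and $Q_\eps(t)=Q(\eps t)$.
These functions satisfy \eqref{eq:BC}, and \eqref{eq:PDE} with an extra factor
$\eps$ on the right. Hence
\[
 R_\eps-\eps\,\cS(R_\eps Q_\eps)=\cP Q_\eps
\]
in the Banach space of bounded Borel matrix functions on $\Delta$. In the
equivalent norm $\sup e^{-\gamma x}|X(x,t)|$ we have $\|\cS\|=O(1/\gamma)$ as
$\gamma\to\infty$. So the operator $X\mapsto X-\eps\,\cS(XQ_\eps)$ is
invertible for every $\eps$. This operator and $\cP Q_\eps$ are $C^p$ functions
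of $\eps\ge0$. Therefore so is $R_\eps$, and with it
$R_\eps(1,0)=F(\eps,0)$.
\end{proof}

\section{Examples and comments}\label{sec:ex}

\begin{example}\label{ex:counter}
Let $n=1$, $B=\diag(1,-1)$ and $H=1$. Choose a continuous function $h$ on
$\R_+$ with $\int_0^\infty|h|\,d\xi<\frac12$, and put
$h(-\xi)=\overline{h(\xi)}$ for $\xi>0$. Then $\hat h$ is real and
$|\hat h|<1$, so
\[
 d\sigma=\frac1{2\pi}\bigl(1+\hat h(\lambda)\bigr)\,d\lambda
\]
is a positive measure. By \eqref{eq:U} and Plancherel's theorem,
\eqref{eq:form} holds with the Hermitian kernel
\[
 F(x,t)=\begin{pmatrix}h(x-t)&h(x+t)\\h(-x-t)&h(t-x)\end{pmatrix},
 \qquad x\ne t .
\]
By Theorem~\ref{thm:main}, $\sigma$ is the spectral function of a system of
class $(T_B)$ with a continuous off-diagonal potential $Q$.

1. If $h(+0)$ is not real, then $F$ jumps across the diagonal. This disproves
claim (a) of Remark~\ref{rem:compare}.

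2. Let $p\ge1$, and let $h\in C^p(\R)$ have no derivative of order $p+1$ at
$\xi=1$. Then $F\in C^p(\R_+^2)$ and $Q\in C^p(\R_+)$, but $D_x^pD_t^pF$ does
not exist on the line $x-t=1$. This disproves the ``only if'' half of
claim (b).
\end{example}

\begin{remark}
1. By Theorems~\ref{thm:main} and \ref{thm:compl}, the conditions of \cite{LM},
taken literally, describe exactly the spectral functions of those systems of
class $(T_B)$ for which $A^*Q(0)A=0$. Condition (C2) describes the whole class.

2. If $B_1$ and $B_2$ are multiples of the identity, then every system with a
continuous off-diagonal potential is of class $(T_B)$
\cite[Corollary 4.2]{LM}. This fact is not part of the theorem and has not been
used above. Together with Theorem~\ref{thm:compl} it shows that, in the setting
of Example~\ref{ex:counter}, claim (a) fails already for the constant potential
$Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
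\end{remark}

\end{document}
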